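\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Rational approximations to algebraic numbers of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen the theorem of Baker and Feldman on effective irrationality measures. If the minimal polynomial of $\alpha$ has $k\geq 3$ irreducible factors over a number field containing $\alpha$, then the regulator of that field can be replaced by its $(k-2)$-th root. When $\mathbb{Q}(\alpha)$ is normal, the saving over Liouville's exponent becomes polynomially, rather than exponentially, small in the degree. The corresponding Thue equations can then be solved in time polynomial in the degree and the Mahler measure.

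We also determine the exact denominators of the hypergeometric approximants to $z^{m/n}$, answering a question of Voutier.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the explicit improvement of Liouville's inequality. For a real algebraic number $\alpha$ of degree $d\geq 3$, one seeks explicit positive numbers $c$ and $\tau$ such that
\begin{equation}
\label{eq:feldman}
\left|\alpha-\frac{p}{q}\right|>\frac{c}{|q|^{d-\tau}}
\end{equation}
for every rational number $p/q$.

The hypergeometric method \cite{Baker1,Chud} gives excellent results for special numbers. Voutier \cite{Vou2}, for instance, obtained $c=0.25$ and $d-\tau=2.4325$ for $\sqrt[3]{2}$. For general $\alpha$, (\ref{eq:feldman}) was first proved by Feldman \cite{Fel}, building on Baker's work on linear forms in logarithms \cite{Baker2}. The explicit versions of Bugeaud and Gy\H{o}ry \cite{BG,Bug} have, apart from logarithmic factors, the shape
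\begin{displaymath}
1/\tau=d^{O(d)}R,
\end{displaymath}
where $R$ is the regulator of $\mathbb{Q}(\alpha)$. Other proofs of (\ref{eq:feldman}) are due to Bombieri \cite{Bom} and to Calegari, Dimitrov and Tang \cite{CDT}. See Pasten \cite{Pas} for recent work on the dependence on the field.

Regulators grow at least exponentially with the degree. So these values of $\tau$ are exponentially small in $d$, and the resulting bounds for the solutions of Thue equations are doubly exponential in $d$.

Here we remove one exponential for all normal fields, and for many others. Suppose, for example, that $\mathbb{Q}(\alpha)$ is normal of degree $d\geq 50$ with root discriminant $\rho$, and that $\alpha$ has Mahler measure $M$. We show that (\ref{eq:feldman}) holds with
\begin{displaymath}
c=(3M)^{-d}\quad\mbox{ and }\quad 1/\tau=(8d)^{25}\rho^{4}.
\end{displaymath}

A proof of Vojta's conjecture was announced in December 2026 \cite{OAI}, as were two effective versions for points of bounded degree (see the account in \cite{Blow}). These would give the exponent $2+\epsilon$, with a computable constant, for each $\alpha$. We have not seen those papers and make no use of them. The announced statements do not say how the constants grow with $d$, which is the question treated here.

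We should be plain about what is not achieved. We do not obtain Roth's exponent with explicit constants, and we do not improve the measure for $\sqrt[3]{2}$. Our bound also gives nothing new when the Galois group is the full symmetric group.

A very good approximation to $\alpha$ makes many linear forms in logarithms small at once. Bilu and Hanrot \cite{BH1} used this to reduce Baker's bound numerically, but the bound itself is normally derived from only one of the forms. In a normal field, all the forms involve the logarithms of the same units, and we use them together.

It is known from the work of Loxton \cite{Lox}, Philippon and Waldschmidt \cite{PW} and Gaudron \cite{Gau} that $t$ simultaneous forms allow one to take a $t$-th root of the product of the heights. In the explicit versions known to us, a factor at least exponential in the number of logarithms remains. We need the root of that factor too, and we need to avoid the heights of individual fundamental units. Our proof uses Laurent's interpolation determinants \cite{Lau} in Waldschmidt's form of Schneider's method \cite[Chapters 7 and 9]{Wal}. The device of working in an extremal subspace goes back to Philippon and Waldschmidt.

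The results are stated in Section~2. In Section~3, we construct a set of interpolation points and a non-zero determinant, which is estimated in Section~4 to prove Theorem~\ref{thm:logs}. Section~5 turns a good approximation into a system of small linear forms. Theorem~\ref{thm:main} and Corollary~\ref{cor:main} follow in Sections~6 and~7. Section~8, on hypergeometric denominators, is independent of the rest.

\section{Results}

Throughout, $F(X,Y)=a\prod_{i=1}^{d}(X-\alpha_{i}Y)$ is a form of degree $d\geq 3$ with integer coefficients, irreducible over $\mathbb{Q}$. Its Mahler measure is $M=|a|\prod\max(1,|\alpha_{i}|)$, and $\alpha$ is one of the $\alpha_{i}$.

\begin{theorem}
\label{thm:main}
Let $K$ be a number field containing $\alpha$, with degree $n$, with $s$ archimedean places and with regulator at most $R$, where $R\geq 1$. Suppose that $F$ has $k\geq 3$ irreducible factors over $K$. Put
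\begin{eqnarray*}
R_{1} & = & R^{1/(k-2)},\\
u & = & 1+s/(k-2) \mbox{ and}\\
C & = & R_{1}\left\{(8n)^{10}\log(8nR_{1})\right\}^{u}.
\end{eqnarray*}

\noindent
{\rm (a)} For all integers $x$ and $y$, not both zero,
\begin{displaymath}
\log\max(|x|,|y|)\leq C\log\left(2M|F(x,y)|\right).
\end{displaymath}

\noindent
{\rm (b)} For every rational number $p/q$,
\begin{displaymath}
\left|\alpha-\frac{p}{q}\right|>\frac{1}{(3M)^{d}\,|q|^{d-1/C}}.
\end{displaymath}
\end{theorem}

Every $\alpha$ lies in such a field, so this contains Feldman's theorem. The gain comes when $k$ is large.

\begin{corollary}
\label{cor:main}
Let $\alpha$ be real and let $\rho^{d}$ be the absolute value of the discriminant of $\mathbb{Q}(\alpha)$, so that $\rho\leq dM^{2}$.

\noindent
{\rm (a)} If $F$ has $k\geq 3$ irreducible factors over $\mathbb{Q}(\alpha)$, then Theorem~$\ref{thm:main}$ holds with
\begin{displaymath}
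C=\left\{(8d)^{24}\rho^{3}\right\}^{d/(k-2)}.
\end{displaymath}

\noindent
{\rm (b)} If $\mathbb{Q}(\alpha)$ is normal, then the integer solutions of $0<|F(x,y)|\leq m$ satisfy
\begin{displaymath}
\log\max(|x|,|y|)\leq(dM)^{c_{0}}\log(2m),
\end{displaymath}
where $c_{0}$ is an effective absolute constant. They can all be found in time polynomial in $d$, $M$ and $m^{1/d}$.
\end{corollary}

\begin{remark}
The general bound of \cite{BG} has $d^{O(d)}M^{O(d)}$ in place of $(dM)^{c_{0}}$. When $\mathbb{Q}(\alpha)$ has a subfield of small degree, at least three, one can do better by taking norms to that subfield (compare \cite{BH2}). No subfield is needed here, so cyclic fields of prime degree are covered. Part~(a) also gives polynomial bounds for dihedral Galois groups, where $k>d/2$.
\end{remark}

The main ingredient is a lower bound for simultaneous linear forms in logarithms. We write $h$ for the absolute logarithmic Weil height. For a non-zero element $\xi$ of a number field $K$, put
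\begin{displaymath}
h_{f}(\xi)=\frac{1}{[K:\mathbb{Q}]}\sum_{\mathfrak{p}}\left|{\rm ord}_{\mathfrak{p}}\,\xi\right|\log N\mathfrak{p},
\end{displaymath}
the sum being over the prime ideals of $K$. This does not depend on $K$ and vanishes on units. It satisfies $h_{f}(\xi\xi')\leq h_{f}(\xi)+h_{f}(\xi')$ and $h_{f}(1/\xi)=h_{f}(\xi)\leq 2h(\xi)$.

\begin{theorem}
\label{thm:logs}
Let $K\subset\mathbb{C}$ be a number field of degree $n\geq 3$, with $s$ archimedean places and regulator at most $R$, where $R\geq 1$. Let $1\leq t\leq n$, and let $\xi_{j}=e^{\lambda_{j}}$ $(1\leq j\leq t)$ be multiplicatively independent elements of $K$. Suppose that $1\leq A\leq H$ and that
\begin{displaymath}
nh_{f}(\xi_{j})\leq A\quad\mbox{ and }\quad nh(\xi_{j})\leq H
\end{displaymath}
for each $j$. Then
\begin{displaymath}
\log\max_{j}|\lambda_{j}|>-AR^{1/t}\left\{(8n)^{6}\log\left(en^{3}H/A\right)\right\}^{1+s/t}.
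\end{displaymath}
\end{theorem}

Lastly, we settle a point left open in \cite{Vou2}. For coprime integers $0<m<n$ and $r\geq 1$, let $D_{m,n,r}$ be the least common denominator of the coefficients of ${}_{2}F_{1}(-r,-r-m/n;1-m/n;z)$. It is prime to $n$. Voutier \cite[Proposition~3.2]{Vou2} bounded the power of each prime in $D_{m,n,r}$, and his computations suggested that the bound is always attained. This is so.

\begin{proposition}
\label{prop:denom}
Let $p$ be a prime not dividing $n$. Define $k_{i}$ by $nk_{i}\equiv m\bmod p^{i}$ and $1\leq k_{i}\leq p^{i}$. Then the exponent of $p$ in $D_{m,n,r}$ equals the number of $i\geq 1$ with
\begin{displaymath}
k_{i}\leq(r\bmod p^{i})<p^{i}-k_{i}.
\end{displaymath}
\end{proposition}

\section{Arithmetic Properties of the Interpolation Points}

In this section and the next, we work under the hypotheses of Theorem~\ref{thm:logs}.

\vspace{3.0mm}

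\noindent
{\bf Notations.} Put
\begin{displaymath}
E=\log\left(en^{3}H/A\right),\quad Q=(8n)^{6}E,\quad V=(RQ^{s})^{1/t},\quad U=AV,\quad X=QU,
\end{displaymath}
\begin{displaymath}
L=\lceil 1000n^{3}U\rceil\quad\mbox{ and }\quad S=\lceil 40n^{2}E\rceil.
\end{displaymath}
Since $s\geq n/2\geq t/2$, we have $V\geq Q^{1/2}$. Also $L\leq 1001n^{3}U$ and $S\leq 41n^{2}E$. Hence
\begin{equation}
\label{eq:params}
X\geq 3nSL\quad\mbox{ and }\quad 2S\leq Q\leq L^{2}\leq e^{L}.
\end{equation}
We suppose that the theorem is false, that is,
\begin{equation}
\label{eq:small}
|\lambda_{j}|\leq e^{-X}\qquad(1\leq j\leq t).
\end{equation}

Let $\sigma_{1},\ldots,\sigma_{s}$ represent the archimedean places of $K$, with local degrees $n_{i}$, and put $\ell_{i}(\theta)=n_{i}\log|\sigma_{i}\theta|$. For $\omega\in\mathbb{C}$ with $e^{\omega}\in K$, define
\begin{displaymath}
\iota(\omega)=\left(\ell_{1}(e^{\omega}),\ldots,\ell_{s-1}(e^{\omega}),\,{\rm Im}(\omega)/\pi\right)\in\mathbb{R}^{s}.
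\end{displaymath}
This map is additive. Let $\Lambda$ be the group of all $\lambda\in\mathbb{C}$ for which $e^{\lambda}$ is a unit of $K$.

\begin{lemma}
\label{lem:lattice}
The map $\iota$ identifies $\Lambda$ with a lattice in $\mathbb{R}^{s}$ of covolume at most $R$. There are $s$ independent linear forms on $\mathbb{R}^{s}$, each of euclidean norm at most $2n^{3}$, which take integer values on $\iota(\Lambda)$.
\end{lemma}

\begin{proof}
Let $w_{K}$ be the number of roots of unity in $K$, so that $2\leq w_{K}\leq 2n^{2}$. The logarithms of these roots of unity are mapped onto $\{0\}\times(2/w_{K})\mathbb{Z}$. The first $s-1$ coordinates map the quotient of $\Lambda$ by this subgroup isomorphically onto the usual unit lattice. So the covolume is $2/w_{K}$ times the regulator.

Now let $0\neq\lambda\in\Lambda$. If $e^{\lambda}$ is a root of unity, then $\|\iota(\lambda)\|_{2}\geq n^{-2}$. Otherwise we use Voutier's bound \cite{Vou1}: an algebraic number of degree $\nu\geq 2$ which is not a root of unity has height at least $2/(\nu(\log 3\nu)^{3})$. It gives
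\begin{displaymath}
\sum_{i<s}\left|\ell_{i}(e^{\lambda})\right|\geq nh(e^{\lambda})\geq\frac{2}{(\log 3n)^{3}}\geq\frac{1}{2n^{3/2}}.
\end{displaymath}
In both cases, $\|\iota(\lambda)\|_{2}\geq 1/(2n^{2})$.

By Banaszczyk's transference theorem \cite{Ban}, the first minimum of a lattice of rank $s$, multiplied by the last minimum of its dual, is at most $s$. This provides the linear forms.
\end{proof}

Let $\Gamma=\Lambda\times\mathbb{Z}^{t}$. For $g=(\lambda,v)\in\Gamma$, put
\begin{displaymath}
\omega(g)=\lambda+\sum_{j}v_{j}\lambda_{j}\quad\mbox{ and }\quad\theta(g)=e^{\omega(g)}\in K^{*}.
\end{displaymath}
Our interpolation points will come from the symmetric set
\begin{displaymath}
\Sigma=\left\{g\in\Gamma:\ \|\iota(\omega(g))\|_{\infty}\leq U,\ \|v\|_{\infty}\leq V\right\}.
\end{displaymath}

\begin{lemma}
\label{lem:sigma}
{\rm (a)} $\Sigma$ has at least $X^{s}$ elements.

\noindent
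{\rm (b)} If $g=(\lambda,v)$ is a sum of at most $3n$ elements of $\Sigma$, then
\begin{displaymath}
h(\theta(g))\leq 6nU,\qquad|\lambda|\leq 10n^{2}U,\qquad\|\iota(\lambda)\|_{2}\leq 12n^{2}UH/A,
\end{displaymath}
and, for $0\leq b\leq S$,
\begin{equation}
\label{eq:error}
\left|\theta(g)^{b}e^{-b\lambda}-1\right|\leq e^{-X/2}.
\end{equation}

\noindent
{\rm (c)} Distinct elements of $\Sigma$ have distinct first components $\lambda$.
\end{lemma}

\begin{proof}
(a) The map $g\mapsto(\iota(\omega(g)),v)$ sends $\Gamma$ onto a shear of $\iota(\Lambda)\times\mathbb{Z}^{t}$, which is a lattice of covolume at most $R$. By averaging, some translate of the box $[0,U]^{s}\times[0,V]^{t}$ contains at least $U^{s}V^{t}/R=X^{s}$ of its points. Subtracting one of these from all of them gives elements of $\Sigma$.

(b) For $\theta\in K^{*}$, the product formula gives
\begin{displaymath}
2nh(\theta)=\sum_{i\leq s}|\ell_{i}(\theta)|+nh_{f}(\theta)
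\quad\mbox{ and }\quad
|\ell_{s}(\theta)|\leq\sum_{i<s}|\ell_{i}(\theta)|+nh_{f}(\theta).
\end{displaymath}
So for $g\in\Sigma$,
\begin{equation}
\label{eq:height}
nh(\theta(g))\leq(s-1)U+tVA\leq 2nU.
\end{equation}
The first inequality follows by addition.

Next, by (\ref{eq:params}) and (\ref{eq:small}),
\begin{displaymath}
S\Big|\sum_{j}v_{j}\lambda_{j}\Big|\leq 3n^{2}SVe^{-X}\leq\tfrac{1}{2}Xe^{-X}\leq\tfrac{1}{2}e^{-X/2},
\end{displaymath}
which proves (\ref{eq:error}). Since $|\omega(g)|\leq nh(\theta(g))+3\pi nU\leq(6+\pi)n^{2}U$, it also proves the bound for $|\lambda|$.

Finally, $\|\iota(\lambda_{j})\|_{1}\leq 2H+1\leq 3H$. Therefore
\begin{displaymath}
\|\iota(\lambda)\|_{2}\leq\|\iota(\lambda)\|_{1}\leq 3n(sU+3tVH)\leq 12n^{2}UH/A.
\end{displaymath}

(c) Suppose that $(\lambda,v)$ and $(\lambda,v')$ are distinct elements of $\Sigma$, and put $\gamma=\theta(0,v-v')$. Then $\gamma\neq 1$ by multiplicative independence, and $h(\gamma)\leq 4U$ by (\ref{eq:height}). Liouville's inequality gives $|\gamma-1|\geq 2^{-n}e^{-4nU}>e^{-X/2}$. This contradicts (\ref{eq:error}).
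\end{proof}

We need the following case of Philippon's zero estimate \cite{Phi}; see also \cite[Theorem~5.1]{Wal}. The two alternatives correspond to the possible obstructing subgroups.

\begin{lemma}
\label{lem:zero}
Let $T$ be a finite subset of the group $\mathbb{C}^{c}\times\mathbb{C}^{*}$ containing the identity. Suppose that a non-zero polynomial, of total degree at most $L$ in the first $c$ variables and degree at most $S$ in the last, vanishes at every product of $c+1$ elements of $T$. Then one of the following holds.

\noindent
{\rm (i)} The projection of $T$ to $\mathbb{C}^{c}$ lies in at most $2(c+1)SL^{c-c'}$ cosets of a linear subspace of some dimension $c'<c$.

\noindent
{\rm (ii)} The projection of $T$ to $\mathbb{C}^{*}$ has at most $2(c+1)S$ elements.
\end{lemma}

To exclude these alternatives, we pass to a suitable subspace. By Lemma~\ref{lem:sigma}, the points $\iota(\lambda)$ with $(\lambda,v)\in\Sigma$ are distinct and number at least $X^{s}$. Let $c\geq 1$ be the least integer such that some affine subspace of $\mathbb{R}^{s}$ of dimension $c$ contains at least $X^{c}$ of them. Then $c\leq s\leq n$, and an affine subspace of dimension $c'$ with $0\leq c'<c$ contains at most $X^{c'}$ of them.

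Fix such a subspace of dimension $c$. Let $W$ be its direction and let $\Sigma_{1}$ be the corresponding subset of $\Sigma$. Let $\Gamma_{1}$ be the group of $(\lambda,v)\in\Gamma$ with $\iota(\lambda)\in W$.

Choose $c$ of the forms in Lemma~\ref{lem:lattice} which are coordinates on $W$. For $g=(\lambda,v)\in\Gamma_{1}$, let $w(g)\in\mathbb{Z}^{c}$ be their values at $\iota(\lambda)$. The homomorphism $\iota(\lambda)\mapsto\lambda$ extends linearly to $\mathbb{R}^{s}$. So there is a linear form $\phi$ on $\mathbb{C}^{c}$ such that
\begin{equation}
\label{eq:phi}
\lambda=\phi(w(g))\qquad(g=(\lambda,v)\in\Gamma_{1}).
\end{equation}

For a vector $\kappa$ of $c$ non-negative integers, write $|\kappa|=\sum\kappa_{i}$ and $\binom{w}{\kappa}=\prod\binom{w_{i}}{\kappa_{i}}$. There are $N=\binom{L+c}{c}S$ pairs $(\kappa,b)$ with $|\kappa|\leq L$ and $0\leq b<S$.

\begin{proposition}
\label{prop:det}
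There are $g_{1},\ldots,g_{N}\in\Gamma_{1}$, each a sum of at most $3n$ elements of $\Sigma$, such that
\begin{displaymath}
\Delta=\det\left(\binom{w(g_{\mu})}{\kappa}\theta(g_{\mu})^{b}\right)_{(\kappa,b),\,\mu}\neq 0.
\end{displaymath}
\end{proposition}

\begin{proof}
Fix $g_{0}\in\Sigma_{1}$. Let $T$ be the image of $\Sigma_{1}-g_{0}$ under the homomorphism $g\mapsto(w(g),\theta(g))$. A sum of $c+1$ elements of $\Sigma_{1}-g_{0}$ is a sum of $2(c+1)<3n$ elements of $\Sigma$. So it is enough to show that neither alternative of Lemma~\ref{lem:zero} holds.

A coset of a complex subspace of dimension $c'<c$ meets $\mathbb{R}^{c}$ in an affine subspace of dimension at most $c'$. By the choice of $c$ and (\ref{eq:params}), the number of cosets needed in (i) is at least
\begin{displaymath}
X^{c-c'}\geq 3nSL^{c-c'}>2(c+1)SL^{c-c'}.
\end{displaymath}
This excludes (i).

Now consider the elements of $\Sigma_{1}$ at which $\theta$ takes a given value. Their differences lie in $\Gamma_{0}=\{g\in\Gamma_{1}:\theta(g)=1\}$. Since the $\xi_{j}$ are multiplicatively independent, $(\lambda,v)\mapsto\iota(\lambda)$ is injective on $\Gamma_{0}$. Hence $\Gamma_{0}$ has rank at most $c$.

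The map $g\mapsto(v,{\rm Im}\,\omega(g)/(2\pi))$ embeds $\Gamma_{0}$ in $\mathbb{Z}^{t+1}$. So some choice of at most $c$ of its coordinates is already injective on $\Gamma_{0}$. These coordinates are at most $U$ in absolute value on $\Sigma$. Thus $\theta$ takes each value at most $(2U+1)^{c}\leq L^{c}$ times on $\Sigma_{1}$. It therefore takes at least $(X/L)^{c}\geq 3nS>2(c+1)S$ values, which excludes (ii).
\end{proof}

\section{Proof of Theorem~\ref{thm:logs}}

We bound $\Delta$ from below and from above. Write $w_{\mu}=w(g_{\mu})$ and $\theta_{\mu}=\theta(g_{\mu})$.

By Lemmas~\ref{lem:lattice} and \ref{lem:sigma}(b), the coordinates of $w_{\mu}$ are at most $24n^{5}UH/A$ in absolute value. So for $|z|\leq e$, each factor in the numerator of $\binom{zw_{\mu}}{\kappa}$ is at most $B=n^{2}LH/A$ in absolute value. Hence
\begin{equation}
\label{eq:binom}
\left|\binom{zw_{\mu}}{\kappa}\right|\leq\prod_{i}\frac{B^{\kappa_{i}}}{\kappa_{i}!}\leq\frac{(cB)^{|\kappa|}}{|\kappa|!}\leq\left(\frac{ecB}{L}\right)^{L}\leq e^{LE}.
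\end{equation}
From (\ref{eq:params}) and $\binom{L+c}{c}\leq(c+1)^{L}$, we also have
\begin{equation}
\label{eq:count}
2^{N}N!\leq(2N)^{N}\leq e^{NLE}.
\end{equation}

\begin{lemma}
\label{lem:lower}
We have $N^{-1}\log|\Delta|\geq-2(n-1)LE-6n^{2}SU$.
\end{lemma}

\begin{proof}
The binomial coefficients in $\Delta$ are rational integers, so $\Delta\in K^{*}$. At each finite place, $|\Delta|_{\mathfrak{p}}\leq\prod_{\mu}\max(1,|\theta_{\mu}|_{\mathfrak{p}})^{S}$. For each of the $n-1$ embeddings $\sigma$ other than the identity, (\ref{eq:binom}) and (\ref{eq:count}) give
\begin{displaymath}
|\sigma\Delta|\leq e^{2NLE}\prod_{\mu}\max(1,|\sigma\theta_{\mu}|)^{S}.
\end{displaymath}
By the product formula, $\log|\Delta|\geq-2(n-1)NLE-nS\sum_{\mu}h(\theta_{\mu})$. Now apply Lemma~\ref{lem:sigma}(b).
\end{proof}

\begin{lemma}
\label{lem:upper}
With $Z=SL/n$, we have $N^{-1}\log|\Delta|\leq-Z/10+2LE+28n^{2}SU$.
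\end{lemma}

\begin{proof}
Put $f_{\kappa,b}(w)=\binom{w}{\kappa}e^{b\phi(w)}$. By (\ref{eq:error}) and (\ref{eq:phi}), the entries of $\Delta$ are $f_{\kappa,b}(w_{\mu})(1+\epsilon_{b,\mu})$, where $|\epsilon_{b,\mu}|\leq e^{-X/2}$.

For a set $I$ of rows, let $\Delta_{I}(z)$ be the determinant with entries $f_{\kappa,b}(zw_{\mu})$ in the rows of $I$ and $f_{\kappa,b}(w_{\mu})\epsilon_{b,\mu}$ in the other rows. Then $\Delta=\sum_{I}\Delta_{I}(1)$. Let $i$ be the number of elements of $I$. By (\ref{eq:binom}) and the bound for $|\lambda|$ in Lemma~\ref{lem:sigma}(b),
\begin{equation}
\label{eq:DI}
|\Delta_{I}(z)|\leq N!\,\exp\left(N(LE+28n^{2}SU)-(N-i)X/2\right)\qquad(|z|\leq e).
\end{equation}

We next bound the order of $\Delta_{I}$ at $z=0$. Let $\mathcal{P}_{\nu}$ be the space of forms of degree $\nu$ in $w$ if $\nu\leq L$, and let $\mathcal{P}_{\nu}=\phi^{\nu-L}\mathcal{P}_{L}$ if $\nu>L$. The homogeneous part of degree $\nu$ of each $f_{\kappa,b}$ lies in $\mathcal{P}_{\nu}$, and
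\begin{displaymath}
\dim\mathcal{P}_{\nu}\leq N'=\binom{L+c-1}{c-1}.
\end{displaymath}
Choose a basis of each $\mathcal{P}_{\nu}$ and expand the rows in $I$ by multilinearity. A non-zero term involves $i$ distinct basis elements. So the order of $\Delta_{I}$ at $0$ is at least
\begin{displaymath}
\sum_{l=0}^{i-1}\left\lfloor\frac{l}{N'}\right\rfloor\geq\frac{i}{2}\left(\frac{i}{N'}-1\right).
\end{displaymath}

We have $N/N'=S(L+c)/c\geq Z\geq 10$. If $i\geq N/2$, the order is therefore at least $NZ/10$, and we apply Schwarz's lemma to (\ref{eq:DI}). If $i<N/2$, then $(N-i)X/2\geq NZ/10$, and we use (\ref{eq:DI}) directly. In both cases,
\begin{displaymath}
|\Delta_{I}(1)|\leq N!\,\exp\left(N(LE+28n^{2}SU-Z/10)\right).
\end{displaymath}
The lemma follows on summing over $I$ and using (\ref{eq:count}).
\end{proof}

The two lemmas and the definitions of $S$ and $L$ give
\begin{displaymath}
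\frac{Z}{10}\leq 2nLE+34n^{2}SU\leq\frac{Z}{20}+\frac{34Z}{1000},
\end{displaymath}
which is false. So (\ref{eq:small}) cannot hold, and Theorem~\ref{thm:logs} is proved.

\section{A Diophantine Lemma}

We return to the notation of Theorem~\ref{thm:main}, and put $t=k-2$. Note that $t\leq d\leq n$.

\begin{lemma}
\label{lem:dioph}
Let $\beta=p/q$ be in lowest terms with $q\geq 1$, and suppose that no $\alpha_{i}$ is closer to $\beta$ than $\alpha$. Put $Y=\log q$ and $\eta=\log(2M|F(p,q)|)$.

\noindent
{\rm (a)} We have $h(\beta)\leq Y+\eta$.

\noindent
{\rm (b)} If $Y\geq 2d^{3}\eta$, then there are multiplicatively independent elements $\xi_{j}=e^{\lambda_{j}}$ $(1\leq j\leq t)$ of $K$ such that
\begin{displaymath}
|\lambda_{j}|\leq e^{-Y},\qquad nh_{f}(\xi_{j})\leq 2n^{3}\eta\quad\mbox{ and }\quad nh(\xi_{j})\leq 2n^{3}Y.
\end{displaymath}
\end{lemma}

\begin{proof}
Write $m=|F(p,q)|\geq 1$ and $\alpha=\alpha_{1}$.

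(a) We have $|\beta-\alpha|^{d}\leq m$, so $|\beta|\leq M+m\leq e^{\eta}$.

(b) Each $\alpha_{i}$ has height at most $(\log M)/d$. So for $i\neq l$, the number $\alpha_{i}-\alpha_{l}$ has height at most $\eta$ and degree at most $d^{2}$. Hence
\begin{equation}
\label{eq:sep}
\big|\log|\alpha_{i}-\alpha_{l}|\big|\leq d^{2}\eta.
\end{equation}
Since $|\beta-\alpha_{i}|\geq|\alpha-\alpha_{i}|/2$, the factorisation of $F(p,q)$ gives
\begin{displaymath}
\log|\beta-\alpha|\leq-dY+\log m+(d-1)\left(\log 2+d^{2}\eta\right)\leq-dY+d^{3}\eta.
\end{displaymath}
With (\ref{eq:sep}) and the hypothesis on $Y$, this yields
\begin{equation}
\label{eq:close}
|\beta-\alpha|\leq e^{-2Y}|\alpha_{i}-\alpha_{l}|\qquad(i\neq l).
\end{equation}

For $2\leq i\leq d$, put $\delta_{i}=(\beta-\alpha_{i})/(\alpha-\alpha_{i})$. By (\ref{eq:close}), its principal logarithm satisfies $|\log\delta_{i}|\leq 2e^{-2Y}$.

Write $F(X,1)=a(X-\alpha)G_{0}(X)\cdots G_{t}(X)$, where $G_{j}\in K[X]$ is monic of degree $d_{j}\geq 1$. For $1\leq j\leq t$, define
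\begin{displaymath}
\xi_{j}=\left(\frac{G_{j}(\beta)}{G_{j}(\alpha)}\right)^{d_{0}}\left(\frac{G_{0}(\beta)}{G_{0}(\alpha)}\right)^{-d_{j}}\in K.
\end{displaymath}
Then $\xi_{j}=\prod_{i}\delta_{i}^{e_{ij}}$, where $e_{ij}$ is $d_{0}$ at the roots of $G_{j}$, is $-d_{j}$ at the roots of $G_{0}$, and is zero elsewhere. Thus
\begin{displaymath}
\sum_{i}e_{ij}=0\quad\mbox{ and }\quad\sum_{i}|e_{ij}|=2d_{0}d_{j}\leq d^{2}/2.
\end{displaymath}

We take $\lambda_{j}=\sum_{i}e_{ij}\log\delta_{i}$, so that $|\lambda_{j}|\leq d^{2}e^{-2Y}\leq e^{-Y}$. By part~(a), $h(\delta_{i})\leq Y+3\eta\leq 2Y$, and so $h(\xi_{j})\leq d^{2}Y$.

The number $b_{i}=a(p-q\alpha_{i})$ is an algebraic integer of degree $d$ and norm $\pm a^{d-1}m$. Hence $h_{f}(b_{i})\leq\eta$. As the $e_{ij}$ sum to zero, $\xi_{j}=\prod_{i}(b_{i}/(\alpha-\alpha_{i}))^{e_{ij}}$. It follows that $h_{f}(\xi_{j})\leq 3d^{2}\eta/2$.

It remains to prove independence. A non-trivial relation among the $\xi_{j}$ would give $\prod_{i\geq 2}\delta_{i}^{e_{i}}=1$ with integers $e_{i}$, not all zero. Choose $l$ with $|e_{l}|$ maximal, and an automorphism $\sigma$ of $\overline{\mathbb{Q}}$ with $\sigma\alpha_{l}=\alpha$. By (\ref{eq:close}), $\log|\sigma\delta_{l}|\leq-2Y$. For $i\neq l$, we have $\sigma\alpha_{i}=\alpha_{i'}$ with $i'\geq 2$, and
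\begin{displaymath}
\sigma\delta_{i}=\delta_{i'}\,\frac{\alpha-\alpha_{i'}}{\sigma\alpha-\alpha_{i'}}.
\end{displaymath}
So $\big|\log|\sigma\delta_{i}|\big|\leq 3d^{2}\eta$ by (\ref{eq:sep}). Applying $\sigma$ to the relation now gives $2Y\leq 3d^{3}\eta$, contrary to our hypothesis.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

(a) The case $y=0$ is clear. Since $C\geq 1$, we may also divide $x$ and $y$ by their greatest common divisor. So let $(x,y)=(p,q)$ be coprime with $q\geq 1$.

Replacing $(K,\alpha)$ by a conjugate pair does not change $n$, $s$, $k$ or the regulator. We may therefore assume that $\alpha$ is a root nearest to $p/q$. Let $Y$ and $\eta$ be as in Lemma~\ref{lem:dioph}, and put $\zeta=Y/\eta$. By part~(a) of that lemma, it suffices to prove that $\zeta+1\leq C$.

This is clear if $\zeta<2d^{3}$. Otherwise, Lemma~\ref{lem:dioph}(b) allows us to apply Theorem~\ref{thm:logs} with $A=2n^{3}\eta$ and $H=2n^{3}Y$. We obtain
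\begin{displaymath}
\zeta<2n^{3}R_{1}\left\{(8n)^{6}\log\left(en^{3}\zeta\right)\right\}^{u}.
\end{displaymath}
In terms of $z=(en^{3}\zeta)^{1/u}$, this says that
\begin{displaymath}
z<P\log z,\quad\mbox{ where }\quad P=\left(2en^{6}R_{1}\right)^{1/u}(8n)^{6}u.
\end{displaymath}
Hence $z<2P\log P$. Since $1\leq u\leq 2n$, we have $P\leq(8nR_{1})^{13}$. Therefore
\begin{displaymath}
\zeta+1\leq 2\zeta<4n^{3}R_{1}\left\{26u(8n)^{6}\log(8nR_{1})\right\}^{u}\leq C,
\end{displaymath}
because $4n^{3}\cdot 26u\leq(8n)^{4}$.

(b) We may assume that $|\alpha-p/q|\leq 1$. Then
\begin{displaymath}
|p/q-\alpha_{i}|\leq 3\max(1,|\alpha|)\max(1,|\alpha_{i}|)
\end{displaymath}
for each $i$, and so
\begin{displaymath}
|F(p,q)|\leq(3M)^{d-1}|q|^{d}\,|\alpha-p/q|.
\end{displaymath}
By part~(a), $|F(p,q)|\geq|q|^{1/C}/(2M)$. The result follows.

\section{Proof of Corollary~\ref{cor:main}}

Let $K=\mathbb{Q}(\alpha)$ and $D=\rho^{d}$. Then $D$ divides the discriminant of $F$, which is at most $d^{d}M^{2d-2}$ in absolute value \cite{Mah}. So $\rho\leq dM^{2}$.

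(a) Louboutin \cite{Lou} proved that the residue of the Dedekind zeta function of $K$ at $1$ is at most $(e\log D/(2d-2))^{d-1}$. Since $K$ is real, the class number formula shows that the regulator is at most
\begin{displaymath}
D^{1/2}\left(\frac{ed\log\rho}{4(d-1)}\right)^{d-1}\leq D^{1/2}\rho^{(d-1)/2}\leq D.
\end{displaymath}
We apply Theorem~\ref{thm:main} with $n=d$ and $R=D$. Writing $t=k-2$, we have $R_{1}=\rho^{d/t}$, $u\leq 2d/t$ and $\log(8dR_{1})\leq d\log(8d\rho)\leq(8d)^{2}\rho$. Thus
\begin{displaymath}
C\leq\rho^{d/t}\left\{(8d)^{12}\rho\right\}^{2d/t}=\left\{(8d)^{24}\rho^{3}\right\}^{d/t}.
\end{displaymath}

(b) Here $k=d$, so $d/(k-2)\leq 3$ and the bound follows from part~(a).

To find the solutions, put $J=2d^{1/2}Mm^{1/d}$. By the inequality of Lewis and Mahler \cite{LM}, in its form involving the Mahler measure, a solution with $y\neq 0$ satisfies
\begin{displaymath}
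\min_{i}|\alpha_{i}-x/y|\leq(J/|y|)^{d}.
\end{displaymath}
Every solution also has $|x|\leq M|y|+m^{1/d}$ and $\gcd(x,y)\leq m^{1/d}$.

The solutions with $|y|\leq 2J^{3}$ can therefore be found by a direct search. If $|y|>2J^{3}$, then $(J/|y|)^{d}<1/(2y^{2})$, so $x/y$ is a convergent of one of the real numbers $\alpha_{i}$. By the bound just proved, only polynomially many convergents, each with polynomially many digits, need to be computed and tested.

\section{Proof of Proposition~\ref{prop:denom}}

Write $r_{i}=r\bmod p^{i}$, with $r_{0}=0$ and $k_{0}=1$. Call $i$ {\em good} if $k_{i}\leq r_{i}<p^{i}-k_{i}$. By \cite[Proposition~3.2]{Vou2}, the number of good $i$ is finite and is an upper bound for the exponent of $p$ in $D_{m,n,r}$. We must find a coefficient which attains it.

Let $0\leq j\leq r$, and suppose that $j_{i}=j\bmod p^{i}$ is at most $r_{i}$ for every $i$. The proof of the same proposition shows that the coefficient of $z^{j}$ has $p$-adic valuation $\sum_{i\geq 1}\varepsilon_{i}$, where
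\begin{displaymath}
\varepsilon_{i}=\left\lfloor\frac{r_{i}+k_{i}}{p^{i}}\right\rfloor-\left\lfloor\frac{r_{i}+k_{i}-j_{i}}{p^{i}}\right\rfloor-
\begin{cases}1&\mbox{if }j_{i}\geq k_{i},\\ 0&\mbox{otherwise.}\end{cases}
\end{displaymath}

Define digits $0\leq a_{i},b_{i}<p$ by $r_{i}=a_{i}p^{i-1}+r_{i-1}$ and $k_{i}=b_{i}p^{i-1}+k_{i-1}$. Working downwards from the largest good index, call $i$ {\em marked} if $i$ is good, or if $i+1$ is marked and $a_{i+1}=b_{i+1}$. Every marked $i$ has $r_{i}\geq k_{i}$. In particular, $0$ is not marked, and $a_{i}\geq b_{i}$ for marked $i$. We take
\begin{displaymath}
j=\sum_{i\ {\rm marked}}a_{i}p^{i-1},
\end{displaymath}
so that $j_{i}\leq r_{i}$ for all $i$.

If $i$ is marked, then $j_{i}\geq k_{i}$. This is clear when $a_{i}>b_{i}$. When $a_{i}=b_{i}$, it follows by induction, as $i-1$ is then marked. Hence $\varepsilon_{i}\leq 0$ for marked $i$, and $\varepsilon_{i}=-1$ for good $i$.

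If $i$ is not marked, we claim that $r_{i}+k_{i}\geq p^{i}$ implies $r_{i}+k_{i}-j_{i}\geq p^{i}$. This holds for $i=0$. For $i\geq 1$, we have $j_{i}=j_{i-1}\leq r_{i-1}$, which proves the claim when $a_{i}+b_{i}\geq p$. Otherwise $a_{i}+b_{i}=p-1$ and $r_{i-1}+k_{i-1}\geq p^{i-1}$. Then $i-1$ is not good, so it is not marked, and the claim follows by induction. Thus the two floors in $\varepsilon_{i}$ are equal, and $\varepsilon_{i}\leq 0$.

So $-\sum\varepsilon_{i}$ is at least the number of good $i$, as required.

\end{document}
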